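\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{Dist}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\title{Further Looks at Counting Triangles in Graph Streams:\\
Heavy Edges Are Not the Only Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove new lower bounds for counting triangles in edge streams with any number
of passes. Suppose a graph has $m$ edges and at least $T$ triangles, with at most
$J$ on any edge and at most $K$ on any vertex. One pass and
$\tilde O(\frac mT(J+\sqrt K))$ space are known to suffice, but existing
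multi-pass lower bounds account only for the term $mJ/T$. We show that the other
term also survives extra passes: $r$ passes require
$\tilde\Omega(\frac{m\sqrt K}{rT})$ space, essentially throughout the range
$J^2\le K\le JT^{1/3}$. In particular, even if no two triangles share an edge, a
constant number of passes needs about $m/T^{5/6}$ space, where the previous bound
was $m/T$. We also show that testing triangle-freeness with a constant distance
parameter takes $m^{1/6-o(1)}$ bits of communication among three players, with no
restriction on their interaction.
\end{abstract}

\section{Introduction}

The number of triangles is among the first statistics computed on a large
network. It is also the standard test of what can be learned about a graph whose
edges go by in a stream. If the graph has $m$ edges and $T$ triangles, no two
sharing an edge, then a sample of $O(m/T)$ edges is likely to hit a triangle.
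One might hope that a few more looks at the stream would recover the rest of that
triangle at little cost.

Cormode and Jowhari~\cite{CJ} asked whether $O(m/T)$ space is achievable with
several passes. They showed that in general it is not, and gave a two-pass
algorithm with space $\tilde O(m/\sqrt T)$. Both their algorithm and their hard
instances turn on \emph{heavy} edges, those lying in many triangles. This leaves
open whether heavy edges are the whole difficulty.

The question can be made precise with two parameters from~\cite{CJ}: the largest
number $J$ of triangles on an edge, and the largest number $K$ on a vertex. The
optimal one-pass space is now known to be
$\tilde\Theta(\frac mT(J+\sqrt K))$~\cite{BOV,KP,JK}. For several passes and
$J\le\sqrt K$, the known constructions give only $\Omega(mJ/T)$. Moreover, the
graphs that force the $\sqrt K$ term in one pass become easy with more passes,
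since each of their triangles has a vertex of low degree that can be explored.

In this paper we show that the $\sqrt K$ term is inherent. Away from the
boundaries of the range $K\le JT^{1/3}$, $T\le mJ$, and for $K\ge J^2$, every
$r$-pass algorithm needs $\tilde\Omega(m\sqrt K/(rT))$ space. In this range the
best one-pass algorithm is therefore optimal, up to logarithmic factors, among
all algorithms with polylogarithmically many passes. For graphs with
edge-disjoint triangles the lower bound rises from $m/T$ to nearly $m/T^{5/6}$.
Polynomial space is needed even when such triangles cover a constant fraction of
the edges.

The hard instance is a random tripartite graph whose three sides are held by
three players. Edges carry labels, and parity constraints on the labels decide
which triangles survive in a covering graph. We first show that the players
cannot locate a triangle of the random graph. We then show, by Fourier analysis,
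that without locating one they cannot sense the constraints. Lastly we combine
many instances. This step needs care, because the three parts of a triangle-free
instance are not independent.

\para{Algorithms for triangle counting in graph streams.}
In terms of $m$ and $T$ alone, a constant number of passes achieves space
$\tilde O(\min\{m/\sqrt T,\,m^{3/2}/T\})$~\cite{CJ,MVV,BC}. For one pass, the
coloring method of Pagh and Tsourakakis~\cite{PT} uses
$\tilde O(mJ/T+m/\sqrt T)$ space. Kallaugher and Price~\cite{KP} brought $K$ into
the bound, and Jayaram and Kallaugher~\cite{JK} reached
$\tilde O(\frac mT(J+\sqrt K))$. Fischer, Gershtein and Oshman~\cite{FGO} studied
testing triangle-freeness when the edges are divided among players. For a
constant number of players they gave an interactive protocol with
$\tilde O(m^{1/4})$ bits.

\para{Lower bounds for triangle counting.}
The multi-pass bounds of~\cite{BOV,CJ,BC} come from two-party set disjointness.
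Splitting the edges between two parties can never give more than
$\tilde O(mJ/T)$. Indeed, unless some party holds a whole triangle, one of them
holds exactly one edge of at least $T/2$ triangles, and can send a sample of
$O(mJ/T)$ edges for the other to complete. The $m\sqrt K/T$ bound of~\cite{KP}
rests on one-way communication problems of the hidden matching
type~\cite{GKKRW,VY}, and applies to one pass. The lower bounds of~\cite{FGO} are
for one-way and simultaneous protocols. They include bounds for \emph{finding} a
triangle edge in a random tripartite graph of degree about $\sqrt n$, which is
also our starting graph. We know of no earlier polynomial lower bound for testing
triangle-freeness with unrestricted interaction.

Several of our tools are borrowed. The partition of a distribution into fixed
and well-spread coordinates is from G\"o\"os, Pitassi and Watson~\cite{GPW}.
Combining such a partition with a Fourier estimate, and with an argument that the
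fixed edges close no cycle, follows the outline of the multi-pass Max-Cut bound
of Fei, Minzer and Wang~\cite{FMW}. The direct sum step follows Bar-Yossef et
al.~\cite{BJKS}, and our stopping rule is in the spirit of the information
odometer of Braverman and Weinstein~\cite{BW}.

\section{Preliminaries and Results}

Graphs are simple and edges arrive in an arbitrary order. Algorithms may err with
probability $1/3$. We write $r$ for the number of passes and $s\ge1$ for the
space in bits. Logarithms are to base two, and $\tilde O,\tilde\Omega$ hide
powers of $\log m$.

\para{Problems studied.}
Our bounds concern the following promise problem, where $T$ and $J$ are positive
integers.

\begin{problem}[$\dist(T,J,K)$]
The input has at most $m$ edges, at most $J$ triangles on each edge, and at most
$K$ triangles on each vertex. Decide whether it is triangle-free or has at least
$T$ triangles.
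\end{problem}

For $J^3\le T\le mJ$ and $J^2\le K$, lower bounds for this problem carry over to
estimating the count within $1\pm0.1$. To see this, add $\lceil T/J^3\rceil$
disjoint complete tripartite graphs with parts of size $J$. They contribute
$O(m)$ edges and between $T$ and $2T$ triangles.

In the communication version, three players each hold some of the edges and write
on a common blackboard. The contents of the board determine who writes next, and
the last bit is the answer. An $r$-pass algorithm with space $s$ gives a protocol
with $O(rs)$ bits.

\para{Our results.}
Figure~\ref{fig:results} compares the new bounds with earlier ones. The main
result is Theorem~\ref{thm:main}, which is tight wherever it applies. We do not
settle all parameter values. For $K>JT^{1/3}$ a gap remains, and with $J=1$ and
$K$ unrestricted the answer lies between roughly $m/T^{5/6}$ and $m/T^{3/4}$.

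\begin{figure}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
Promise & Passes & Bound & Reference\\
\hline
$T$ only & $O(1)$ & $\tilde\Theta(\min\{m/\sqrt T,m^{3/2}/T\})$ & \cite{CJ,MVV,BC}\\
$T,J,K$ & 1 & $\tilde\Theta(\frac mT(J+\sqrt K))$ & \cite{BOV,KP,JK}\\
$J^2\le K$, $J^3\le T$ & $O(1)$ & $\Omega(mJ/T)$ & as in \cite{BOV,CJ}\\
\hline
$T,J,K$ & 2 & $\tilde O(\frac mT(J+\min\{\sqrt K,(TJ)^{1/4}\}))$ & Theorem~\ref{thm:ub}\\
$J=1$, $T=\Omega(m)$ & $r$ & at least $m^{1/6-o(1)}/r$ & Theorem~\ref{thm:test}\\
$J^2\le K\le JT^{1/3}$ $(*)$ & $r$ & $\tilde\Omega(m\sqrt K/(rT))$ & Theorem~\ref{thm:main}\\
$J=1$, $T\le m^{1-\delta}$ & $r$ & $\tilde\Omega(m/(rT^{5/6+\delta}))$ & Corollary~\ref{cor:J}\\
\hline
\end{tabular}
\caption{Summary of results. The row $(*)$ needs an arbitrarily small polynomial
margin, specified in the theorem.}
\label{fig:results}
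\end{figure}

We use basic information theory and the following facts. A \emph{density} is a
nonnegative function of mean one.
\begin{enumerate}
\item[(F1)] Two-party set disjointness on $N$ elements needs $\Omega(N)$ bits of
randomized communication~\cite{BJKS}.
\item[(F2)] (Hypercontractivity; see~\cite{OD}.) For a real function $g$ of
independent uniform signs, $0\le\theta\le1$ and $q\ge2$,
\[
\sum_S\theta^{|S|}\hat g(S)^2\le\|g\|_{1+\theta}^2,\qquad
\|g\|_q^2\le\sum_S(q-1)^{|S|}\hat g(S)^2 .
\]
Also, any density satisfies $\|g\|_{1+\theta}\le\|g\|_\infty^{\theta}$.
\item[(F3)] (Finner~\cite{Fi}.) If events $A_1,\dots,A_k$ are determined by
independent variables, each of which affects at most $D$ events, then
$\Pr[\bigcap_j A_j]\le\prod_j\Pr[A_j]^{1/D}$.
\item[(F4)] For distributions $P$ and $P'$, the negative part of $\log(P/P')$ has
expectation at most $1$ under $P$. Hence
$P[\log(P/P')\ge t]\le(\mathrm{KL}(P\|P')+1)/t$ for $t>0$.
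\end{enumerate}

\section{Upper bounds}

We begin with a short algorithm, which shows that our lower bound must place some
limit on $K$. It uses the sampling scheme of~\cite{JK}. As in~\cite{FGO}, a
triangle may be caught from whichever of its vertices is most convenient; here
the second pass gives that freedom.

\begin{lemma}\label{lem:light}
Let $\mathcal T$ be a set of $T$ triangles with at most $J$ on any edge. At least
$5T/6$ of them have a vertex that lies in at most $3\sqrt{TJ}$ members of
$\mathcal T$.
\end{lemma}

\begin{proof}
At most $\sqrt{T/J}$ vertices exceed the threshold. They span at most $T/(2J)$
edges, and so at most $T/6$ members of $\mathcal T$.
\end{proof}

\begin{theorem}\label{thm:ub}
$\dist(T,J,K)$ can be solved in two passes with space
$\tilde O\big(\frac mT(J+\min\{\sqrt K,(TJ)^{1/4}\})\big)$.
\end{theorem}

\begin{proof}
Let $h=\min\{K,3\sqrt{TJ}\}$ and $z=\max\{J,\sqrt h\}$. If $100z^2>T$, use the
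two-pass $\tilde O(m/\sqrt T)$ algorithm of~\cite{CJ}. Otherwise put
$a=100z^2/T$ and $b=1/z$, and mark vertices pairwise independently with
probability $a$.

\emph{Pass 1.} For each edge and each marked endpoint $v$, store the edge at $v$
independently with probability $b$.

\emph{Pass 2.} Report a triangle if some edge closes two edges stored at one
vertex.

The expected number of stored edges is $O(mz/T)$, and we abort if it is exceeded
tenfold. Suppose there are at least $T$ triangles, and fix $T$ of them. By
Lemma~\ref{lem:light}, $T'\ge5T/6$ of these can be given a center that lies in at
most $h$ of them. Let $Y$ count those for which both edges at the center are
stored there. Then $\E Y=T'ab^2$ and $\Var Y\le T'(ab^2+2Jab^3+hab^4)$. By
Chebyshev's inequality,
\[
\Pr[Y=0]\le\frac1{T'}\Big(\frac1{ab^2}+\frac{2J}{ab}+\frac ha\Big)
\le\frac{4T}{100\,T'}<\frac1{20}.\qedhere
\]
\end{proof}

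\section{Lower bounds}

We construct the hard distributions in Section~\ref{sec:hard} and prove two
lemmas about independent inputs in Section~\ref{sec:indep}. We then treat a single
instance (Section~\ref{sec:one}) and many instances (Section~\ref{sec:many}).

\subsection{The hard instances}\label{sec:hard}

Let $n$ tend to infinity. We use two settings of the parameters $\gamma$ and $D$:
\begin{itemize}
\item \emph{dense}: $\gamma=1/100$ and $D=\lceil4\log n/\log\log n\rceil$;
\item \emph{sparse}: $\gamma=n^{-\eta}$ and $D=\lceil3/\eta\rceil$, for a fixed
$0<\eta\le1/12$.
\end{itemize}
In both settings we put
\[
p=\sqrt{\gamma/n},\qquad L=3D,\qquad c=\frac{p^{-1/2}}{4^L\log^2n}.
\]
Note that $2^L=n^{o(1)}$ and $c\ge n^{1/4-o(1)}$. All $o(1)$ terms below are
uniform over protocols.

Take disjoint sets $U,V,W$ of size $n$. Players $1,2,3$ own the pairs in
$U\times V$, $V\times W$ and $W\times U$ respectively. The input $x_i$ of player
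$i$ is a set $G_i$ of owned pairs, with a label $\ell_e\in\{\pm1\}^L$ on each
$e\in G_i$. We call $G=G_1\cup G_2\cup G_3$ the \emph{skeleton}, and a position
$(e,j)$ with $j\in[L]$ a \emph{bit}. In the reference distribution $\mu$, each
pair is present with probability $p$ and labels are uniform, all independently.

The graph actually streamed is the \emph{lift}. Its vertices are the pairs
$(v,g)$ with $v\in U\cup V\cup W$ and $g\in\{\pm1\}^L$. A skeleton edge $e=uv$
yields the edges joining $(u,g)$ to $(v,g\ell_e)$ for all $g$, where products are
coordinatewise. A skeleton triangle yields $2^L$ vertex-disjoint triangles if its
three labels multiply to the all-ones vector, and none otherwise. The lift has no
other triangles.

Call a skeleton triangle \emph{isolated} if it shares no edge with another. Call
the skeleton \emph{good} if
\begin{enumerate}
\item[(G1)] each vertex has at most $2np$ neighbors in each of the other parts;
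\item[(G2)] any two vertices from different parts have at most $D$ common
neighbors;
\item[(G3)] each vertex lies in at most $6n^2p^3$ isolated triangles; and
\item[(G4)] there are at least $n^3p^3/2$ isolated triangles.
\end{enumerate}

\begin{lemma}\label{lem:good}
Under $\mu$, the skeleton is good with probability $1-o(1)$.
\end{lemma}

\begin{proof}
(G1) is a Chernoff bound. (G2) fails with probability at most
$3n^2\gamma^D/D!=o(1)$. A vertex lies in $j$ edge-disjoint triangles with
probability at most $(n^2p^3)^j/j!$. This is at most $2^{-j}$ for $j\ge6n^2p^3$,
and $n^2p^3$ is polynomial in $n$, which gives (G3). The expected number of
triangles is $n^3p^3$, and that of ordered pairs of triangles sharing an edge is
$(3+o(1))\gamma n^3p^3$. Every subgraph of either configuration has expected
count tending to infinity. By the second moment method, both counts are therefore
$1+o(1)$ times their means with probability $1-o(1)$. This gives (G4).
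\end{proof}

A \emph{constraint} $(t,j,\sigma)$, for a skeleton triangle $t$, requires that
$\prod_{e\in t}\ell_{e,j}=\sigma$. For each good skeleton, fix a coloring of its
triangles by $[L]$ in which triangles sharing an edge get different colors. One
exists by (G2). We define two distributions $\nu_0$ and $\nu_1$. In each, the
skeleton is drawn from $\mu$ conditioned on being good, and the labels are
uniform subject to the following constraints.
\begin{itemize}
\item In $\nu_0$, every triangle $t$ has the constraint
$(t,\mathrm{color}(t),-1)$.
\item In $\nu_1$, non-isolated triangles are constrained as in $\nu_0$. Each
isolated triangle $t$ has the constraints $(t,j,+1)$ for all $j\in[L]$.
\end{itemize}
In both cases the lift has at most $m_0$ edges. Under $\nu_0$ it is
triangle-free. Under $\nu_1$ its triangles are edge-disjoint, there are at least
$T_0$ of them, and each vertex lies in at most $K_0$. Here
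\begin{equation}\label{eq:params}
m_0=6\cdot2^Ln^2p,\qquad T_0=2^{L-1}n^3p^3=\gamma m_0/12,\qquad K_0=6n^2p^3 .
\end{equation}

Let $\nu$ be either distribution. The coloring ensures that \emph{no bit occurs
in two constraints}. The density of $\nu$ with respect to $\mu$ is therefore
\begin{equation}\label{eq:lambda}
\lambda(x)=\frac{\mathbf 1[G\text{ is good}]}{\mu(\text{good})}
\prod_{(t,j,\sigma)}\Big(1+\sigma\prod_{e\in t}\ell_{e,j}\Big).
\end{equation}
Let $Q_i$ be the set of bits of player $i$ that occur in constraints, with
$Q_i=\emptyset$ if $G$ is not good. For a set $S$ of bits, let $e(S)$ be the
number of distinct pairs on which they lie.

\begin{lemma}\label{lem:Q}
For every $G_i$ and every set $S$ of bits on its edges,
$\mu[S\subseteq Q_i\mid G_i]\le(2\gamma)^{e(S)/D}$.
\end{lemma}

\begin{proof}
Take $i=1$ and $S\ne\emptyset$, and fix $G_3$ as well. If $G_1\cup G_3$ already
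violates (G1) or (G2), then $Q_1=\emptyset$. Otherwise, $S\subseteq Q_1$ requires
that for each of the $e(S)$ edges $uv$, the graph $G_2$ joins $v$ to a neighbor
of $u$. Each such event has probability at most $2np\cdot p=2\gamma$. A pair $vw$
affects at most $D$ of them, by (G2). Now apply (F3).
\end{proof}

\subsection{Protocols on independent inputs}\label{sec:indep}

Until the proof of Theorem~\ref{thm:test}, protocols use only private coins. The
probability of a transcript, or a prefix of one, $M$ on input $x$ factors as
$f_{M,1}(x_1)f_{M,2}(x_2)f_{M,3}(x_3)$. Thus under $\mu$ the inputs remain
independent given $M$, and $x_i$ has posterior density
\[
\rho_{M,i}=f_{M,i}/\E_\mu f_{M,i}
\]
with respect to $\mu$. The first lemma says that the players cannot agree on a
triangle. It is tight at $I\approx p^{-1/2}$: two players can each announce $I$
edges at one vertex, and the third then has $I^2$ chances to close a triangle.

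\begin{lemma}\label{lem:search}
Suppose that under $\mu$ the transcript $M$ satisfies $\mathrm I(M;x_i)\le I$ for
each $i$, where $I\ge1$. With probability $1-O((pI^2)^{1/3})$, there is no
triangle all of whose edges have posterior probability one given $M$.
\end{lemma}

\begin{proof}
Let $\pi_e(t)$ be the probability that $e\in G$ given the first $t$ messages. Let
$\tau_e$ be the first time at which $\pi_e(t)>8p$, or $\infty$ if there is none.
Call $e$ \emph{exposed} if $e\in G$ and $\tau_e<\infty$. For $\pi\ge8p$, the
divergence of a $\pi$-biased coin from a $p$-biased coin is at least
$\pi\ln(\pi/p)-\pi\ge\pi$. Hence
\[
\Pr[e\text{ is exposed}]=\E\big[\pi_e(\tau_e)\mathbf 1[\tau_e<\infty]\big]
\le\mathrm I(M;\mathbf 1[e\in G]).
\]
The pairs are independent, so each player has at most $I$ exposed edges in
expectation. Order a player's exposed edges by $\tau_e$, breaking ties in a fixed
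way, and call the first $n_0$ of them \emph{early}. With probability at least
$1-3I/n_0$, every exposed edge is early.

A message changes only the posterior of its sender. So in a triangle of exposed
edges, one edge is exposed strictly last. Consider pairs $e_1,e_2,e_3$ forming a
triangle, with $e_i$ owned by player $i$, and let
$\tau=\max\{\tau_{e_2},\tau_{e_3}\}$. Whether $e_2$ and $e_3$ are both early is
determined by $x_2$, $x_3$ and the first $\tau$ messages. Given these, and if
$\tau_{e_1}>\tau$, the pair $e_1$ is an edge with probability
$\pi_{e_1}(\tau)\le8p$. Thus
\[
\Pr[e_1\in G,\ \tau_{e_1}>\tau,\ e_2,e_3\text{ early}]
\le8p\,\Pr[e_2,e_3\text{ early}].
\]
Since $e_2,e_3$ determine $e_1$, the right side sums to at most $8pn_0^2$ over
all triples. The same holds when another player is last. A triangle of exposed
edges therefore exists with probability at most $3I/n_0+24pn_0^2$. Take
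$n_0=\lceil(I/p)^{1/3}\rceil$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $\rho$ be a density on one player's inputs with $\|\rho\|_\infty\le2^b$,
where $b\ge1$. The inputs can be partitioned into a remainder of $\rho$-mass at
most $2^{-b}$ and $2^{O(b\log n)}$ parts, each with the following properties.
\begin{enumerate}
\item There is a set $F$ of at most $2b$ \emph{fixed} pairs, which are edges with
the same labels throughout the part.
\item Under $\rho$ conditioned on the part, any set $E$ of pairs disjoint from
$F$ is contained in the skeleton with probability at most $(2p)^{|E|}$.
\item This conditional distribution has density at most $2^{O(b\log n)}$ with
respect to $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the set of inputs not yet assigned. While its mass exceeds $2^{-b}$,
let $\rho_R\le2^{2b}$ be the density conditioned on $R$. Let $A(F,\ell)$ be the
event that the pairs in $F$ are edges with labels $\ell$. Choose $(F,\ell)$, with
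$|F|$ as large as possible, such that
\[
\rho_R(A(F,\ell))\ge2^{|F|}\mu(A(F,\ell)).
\]
The empty set qualifies, and any $F$ that qualifies has $|F|\le2b$. Make
$R\cap A(F,\ell)$ a part. By maximality, the conditional probability of
$A(E,\ell')$ in this part is at most $2^{|E|}\mu(A(E,\ell'))$ whenever
$E\cap F=\emptyset$. Summing over $\ell'$ gives property 2. The conditional
density is at most $2^{2b}(2^L/p)^{2b}$. No $(F,\ell)$ is chosen twice, so there
are at most $(2^Ln^2+1)^{2b}$ parts.
\end{proof}

\subsection{A single instance}\label{sec:one}

Define the \emph{size} of a protocol as
\[
\sum_M\prod_i\|f_{M,i}\|_\infty=\E_\mu\prod_i\|\rho_{M,i}\|_\infty ,
\]
where $M$ ranges over complete transcripts. A protocol that sends at most $C$
bits has size at most $2^C$. The next lemma is the core of the argument.

\begin{lemma}\label{lem:core}
In either setting, let a protocol have size at most $2^{4c}$. Then the
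distributions of its transcript under $\mu$, $\nu_0$ and $\nu_1$ are within total
variation distance $o(1)$ of each other.
\end{lemma}

\begin{proof}
Let $\nu\in\{\nu_0,\nu_1\}$, with density $\lambda$.

\medskip\noindent\emph{Step 1: refining the transcript.}
By Markov's inequality, with probability $1-o(1)$ under $\mu$ we have
$\|\rho_{M,i}\|_\infty\le2^{5c}$ for all $i$. When this holds, we extend the
protocol: each player announces which set in the partition of
Lemma~\ref{lem:spread}, with $b=5c$, contains his input. Choose an integer
$B=\Theta(c\log n)$ so that each announcement takes at most $B$ bits, and each
part has at most $B$ fixed edges and density at most $2^B$. By the choice of $c$,
\begin{equation}\label{eq:small}
4^LL^2pB^2=o(1).
\end{equation}
By Jensen's inequality, the original transcript carries at most $4c$ bits of
information about each input. The extended one therefore carries $O(B)$ bits.

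By Lemmas~\ref{lem:good}, \ref{lem:search} and~\ref{lem:spread}, with probability
$1-o(1)$ under $\mu$ the extended transcript has three properties: all players
announce parts, the fixed edges contain no triangle, and the skeleton is good
with posterior probability $1-o(1)$. Fix such a transcript, and let $\pi$ be the
posterior under $\mu$, which is a product over the players. The probability of
this transcript under $\nu$ is $\E_\pi\lambda$ times its probability under $\mu$.
It therefore suffices to show that $\E_\pi\lambda\ge1-o(1)$.

\medskip\noindent\emph{Step 2: the Fourier expansion.}
Let $Z$ be the set of endpoints of fixed edges, so that $|Z|\le6B$. Under $\pi$
and given $G_i$, let $g_i$ be the density of the labels on the non-fixed edges of
$G_i$, relative to uniform labels. Note that $g_i$ depends on $G_i$ but not on
the rest of the skeleton. Call $G$ \emph{nice} if it is good, no non-fixed edge
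has both endpoints in $Z$, and $\|g_i\|_\infty\le2^{2B}$ for all $i$.

The second condition fails with probability at most $2p(6B)^2$. The third can
fail only if some $G_i$ has marginal density below $2^{-B}$, which has
probability at most $3\cdot2^{-B}$. So $G$ is nice with probability $1-o(1)$.

Let $G$ be nice. For a set $\mathcal C$ of its constraints, let $S_i(\mathcal C)$
be the set of bits of player $i$ that occur in $\mathcal C$ and lie on non-fixed
edges. We expand~\eqref{eq:lambda}, using that no bit occurs twice and that bits
on fixed edges contribute only signs:
\[
\E_\pi[\lambda\mid G]\ge1-\sum_{\mathcal C\ne\emptyset}\ \prod_{i=1}^3
|\hat g_i(S_i(\mathcal C))| .
\]
It remains to show that this sum, set to zero when $G$ is not nice, has
expectation $o(1)$.

No triangle of a nice $G$ has two fixed edges. Its third edge would lie inside
$Z$ and so be fixed as well, which Step 1 excludes. Hence the triple
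$(S_1,S_2,S_3)$ determines $\mathcal C$. Moreover, the triple is
\emph{admissible}, meaning that the set $H$ of pairs on which its bits lie
satisfies the following:
\begin{itemize}
\item $H$ is nonempty, and none of its pairs lies inside $Z$;
\item each vertex of $H$ outside $Z$ meets pairs of $H$ owned by two different
players.
\end{itemize}
The last property holds because both triangle edges at a vertex outside $Z$ are
non-fixed. We split the sum according to whether $k=|H|$ is at most
$k_0=6D(L+4)B=O(L^2B)$.

\medskip\noindent\emph{Step 3: terms with $k\le k_0$.}
We first bound the Fourier weight of $g_i$ by edges rather than by bits. Suppose
$\|g_i\|_\infty\le2^{2B}$. For each edge choose a uniformly random nonempty
subset of its bits, and take their product. The joint density of these products
is also at most $2^{2B}$. Apply (F2) to it with $\theta=1/(4B)$, and average over
the random choices. This gives
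\[
\sum_S\zeta^{e(S)}\hat g_i(S)^2\le2,\qquad\text{where }\zeta=\frac{2^{-L}}{4B}.
\]
For a set $S$ of bits on non-fixed pairs of player $i$, let $A_S$ be the event
that these pairs are edges and $\|g_i\|_\infty\le2^{2B}$. Define
\[
\alpha_i(S)=\E_\pi\big[\mathbf 1_{A_S}|\hat g_i(S)|\big],\qquad
w_i(S)=\zeta^{e(S)}\,\E_\pi\big[\mathbf 1_{A_S}\hat g_i(S)^2\big].
\]
Then $\sum_Sw_i(S)\le2$. By Cauchy--Schwarz and property 2 of
Lemma~\ref{lem:spread}, we have $\alpha_i(S)^2\le(2p/\zeta)^{e(S)}w_i(S)$. The
$G_i$ are independent under $\pi$. So the expected contribution of the terms with
a given $k$ is at most
\begin{equation}\label{eq:level}
\sum\alpha_1(S_1)\alpha_2(S_2)\alpha_3(S_3)
\le(2p/\zeta)^{k/2}\sum\sqrt{w_1(S_1)w_2(S_2)w_3(S_3)},
\end{equation}
where both sums range over all admissible triples with $|H|=k$.

Group these triples by the sets $U',V',W'$ of vertices of $H$ outside $Z$ in the
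three parts. By admissibility, the endpoints outside $Z$ of the pairs under $S_1$
are exactly $U'\cup V'$. Let $w_1(U',V')$ be the total of $w_1(S)$ over all $S$
with this property, and define $w_2(V',W')$ and $w_3(W',U')$ likewise.

Each pair of $H$ has one endpoint among the at most $2k$ vertices of
$U'\cup V'\cup W'$, and the other among these vertices or in $Z$. The number of
triples in a group is therefore at most
\[
N_k=\binom{2k(2k+6B)}{k}2^{Lk}=\big(O(2^LL^2B)\big)^k .
\]
We apply Cauchy--Schwarz within each group, and then the inequality
$\mathrm{tr}(A_1A_2A_3)\le\prod_i\|A_i\|_{\mathrm F}$ for Frobenius norms. The
last sum in~\eqref{eq:level} is thus at most
\[
\sqrt{N_k}\sum_{U',V',W'}\sqrt{w_1(U',V')\,w_2(V',W')\,w_3(W',U')}\le\sqrt{8N_k}.
\]
So~\eqref{eq:level} is at most $\sqrt8\,\big(O(4^LL^2pB^2)\big)^{k/2}$. By
\eqref{eq:small}, the total over $1\le k\le k_0$ is $o(1)$.

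\medskip\noindent\emph{Step 4: terms with $k>k_0$.}
Here some player, say the first, has $e(S_1)>k_0/3$. A set $\mathcal C$ is
determined by $S_i(\mathcal C)$ together with the bits it uses on the fixed edges
of player $i$. So each value of $S_i$ arises at most $2^{LB}$ times. For nice $G$
we have $|\hat g_3|\le1$ and $\sum_S\hat g_2(S)^2\le2^{2B}$. By Cauchy--Schwarz,
these terms total at most
\[
2^{(L+1)B}\Big(\sum_{S\subseteq Q_1,\ e(S)>k_0/3}\hat g_1(S)^2\Big)^{1/2}.
\]
Under $\pi$, the pair $(G_2,G_3)$ is independent of $G_1$ and has density at most
$2^{2B}$. By Lemma~\ref{lem:Q} and $2\gamma\le1/2$, each such $S$ satisfies
$\pi[S\subseteq Q_1\mid G_1]\le2^{2B-k_0/(3D)}$. Also
$\sum_S\hat g_1(S)^2\le2^{2B}$ when $G$ is nice. The expected total is therefore
at most $2^{(L+3)B-k_0/(6D)}=2^{-B}$. The same bound holds for the other two
players.
\end{proof}

\begin{theorem}\label{thm:test}
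There is an absolute constant $\eps>0$ for which the following holds. Three
players hold the edges of a graph with at most $m$ edges. The graph is either
triangle-free, or has at least $\eps m$ triangles, no two of which share an edge.
Then any randomized protocol that decides which is the case uses
$m^{1/6-o(1)}$ bits. Hence any $r$-pass algorithm has $rs\ge m^{1/6-o(1)}$.
\end{theorem}

\begin{proof}
Use the dense setting, with the largest $n$ for which $m_0\le m$. Then
$m_0=\Theta(m)$, so $T_0=\Omega(m)$ by~\eqref{eq:params}. Also $m=n^{3/2+o(1)}$,
so $c=m^{1/6-o(1)}$. A correct protocol distinguishes $\nu_0$ from $\nu_1$ with
advantage $1/3$, and still does so for some fixing of its public coins. By
Lemma~\ref{lem:core}, it must send more than $4c$ bits.
\end{proof}

\subsection{Many instances}\label{sec:many}

To gain the factor $m/T$, we hide one instance of $\nu_1$ among many instances of
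$\nu_0$. Since $\nu_0$ is not a product distribution, the usual direct sum
argument bounds only
\[
\mathrm{IC}(\Pi)=\sum_{i=1}^3\mathrm I_{\nu_0}(M;x_i\mid x_{-i}),
\]
the information about each input given the other two. This measure ignores
constrained bits, which the other two inputs already determine. We show that a
protocol cannot exploit this.

From now on we use the sparse setting, so $D$ and $L$ are constants, and
$\lambda$ is the density of $\nu_0$. The next lemma says that the inputs of two
players can rarely make an event for the third much more likely.

\begin{lemma}\label{lem:hyper}
Let $\rho$ be a density on the inputs of player $1$, and put
$\Lambda(x_2,x_3)=\E_{x_1\sim\mu}[\rho(x_1)\lambda(x)]$. For large $n$ we have
$\E_\mu\Lambda^{13}\le2^{13}\|\rho\|_\infty$. The same holds for the other
players.
\end{lemma}

\begin{proof}
Fix $G_1$, and let $g$ be the restriction of $\rho$ to labelings of $G_1$. The
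inputs $x_2,x_3$ determine the set $Q_1$, and the constraints force a value
$\chi_\beta$ on each bit $\beta\in Q_1$. The mean of $g$ subject to these values
is
\[
\phi_{G_1}(x_2,x_3)=\sum_{S\subseteq Q_1}\hat g(S)\prod_{\beta\in S}\chi_\beta\ \ge0 .
\]
Since $\mu(\text{good})\ge1/2$, we have $\Lambda\le2\,\E_{G_1}\phi_{G_1}$.

Given the skeleton, the $\chi_\beta$ are independent uniform signs under $\mu$,
because the constraints use disjoint bits. We apply (F2) to these signs, then the
triangle inequality in $L_{13/2}$ over $(G_2,G_3)$, and then Lemma~\ref{lem:Q}
with $e(S)\ge|S|/L$:
\begin{align*}
\|\phi_{G_1}\|_{13}^2
&\le\Big\|\sum_S\mathbf 1[S\subseteq Q_1]\,12^{|S|}\hat g(S)^2\Big\|_{13/2}\\
&\le\sum_S\big(12\,(2\gamma)^{2/(13DL)}\big)^{|S|}\hat g(S)^2
\le\sum_S13^{-|S|}\hat g(S)^2\le\|g\|_{14/13}^2 .
\end{align*}
The third inequality holds for large $n$ because $\gamma\to0$. Hence
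$\|\Lambda\|_{13}\le2\,\E_{G_1}\|g\|_{14/13}\le2\|\rho\|_{14/13}
\le2\|\rho\|_\infty^{1/13}$.
\end{proof}

\begin{lemma}\label{lem:info}
Let $\Pi$ be a private-coin protocol that sends at most $C$ bits, one at a time.
Suppose that $\mathrm{IC}(\Pi)$ and $\log C$ are both at most $c/\log n$. Then its
transcripts under $\nu_0$ and $\nu_1$ are within total variation distance $o(1)$.
\end{lemma}

\begin{proof}
Let $\Pi'$ run $\Pi$ with one change. Suppose a bit sent by player $i$ produces a
prefix $M$ with $\rho_{M,i}(x_i)>2^c$, where the density is computed for $\Pi$.
Then he also raises a flag, and the protocol stops. Write $M'$ for the transcript
of $\Pi'$, and $f',\rho'$ for its factors and posterior densities.

Let $M$ be the prefix of $\Pi$ that precedes the last message of $M'$. No flag was
raised during $M$, so $f'_{M',i}\le2^c\,\E_\mu f_{M,i}$ for every $i$. Each $M$
arises from at most four transcripts $M'$, and the $\mu$-probabilities of the
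proper prefixes of $\Pi$ sum to at most $C$. So $\Pi'$ has size at most
$4C\cdot2^{3c}\le2^{4c}$. By Lemma~\ref{lem:core}, $M'$ has the same distribution
under $\mu$, $\nu_0$ and $\nu_1$, up to $o(1)$. It now suffices to show that a flag
is raised with probability $o(1)$ under $\nu_0$. By symmetry we consider
player~$1$.

By Markov's inequality, $\prod_i\|\rho'_{M',i}\|_\infty\le2^{5c}$ with probability
$1-o(1)$ under $\mu$, and hence also under $\nu_0$. Fix such an $M'$, and define
$\Lambda$ from $\rho'_{M',1}$ as in Lemma~\ref{lem:hyper}. Then
\begin{align*}
\nu_0[M'\text{ occurs and }\Lambda>2^{c/2}]
&=\mu[M']\;\E_\mu\big[\rho'_{M',2}\,\rho'_{M',3}\,\Lambda\,\mathbf 1[\Lambda>2^{c/2}]\big]\\
&\le\mu[M']\;\|\rho'_{M',2}\|_\infty\|\rho'_{M',3}\|_\infty\,2^{-6c}\,\E_\mu\Lambda^{13}\\
&\le\mu[M']\;2^{13-c}.
\end{align*}
Summing over $M'$ shows that $\Lambda\le2^{c/2}$ with probability $1-o(1)$ under
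$\nu_0$. Next, let $w(x_2,x_3)=\E_{x_1\sim\mu}\lambda(x)$ be the marginal density
of $(x_2,x_3)$ under $\nu_0$. We have $\nu_0[w<2^{-c/4}]\le2^{-c/4}$.

If player $1$ raises the flag, then $\rho'_{M',1}(x_1)>2^c$. This is because
$f'_{M',1}$ agrees with the corresponding factor of $\Pi$ at $x_1$, and is nowhere
larger. So, outside an event of probability $o(1)$, a flag from player $1$ implies
\[
\log\frac{\nu_0[M'\mid x_1,x_2,x_3]}{\nu_0[M'\mid x_2,x_3]}
=\log\frac{\rho'_{M',1}(x_1)\,w(x_2,x_3)}{\Lambda(x_2,x_3)}\ge\frac c4 .
\]
The left side has expectation $\mathrm I_{\nu_0}(M';x_1\mid x_2,x_3)$. Now $M'$ is
determined by the full transcript of $\Pi$ and the time of the flag, if any. So
this expectation is at most $\mathrm{IC}(\Pi)+\log(C+1)=o(c)$. By (F4), the flag
has probability $o(1)$.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $0<\delta<1$, and let $\kappa=K/J^2\ge1$. Suppose that
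\[
\kappa^{3+\delta}\ \le\ \frac T{J^3}\ \le\ \kappa^{-\delta}\,\frac m{J^2}.
\]
Then every randomized three-player protocol for $\dist(T,J,K)$ uses
$\Omega_\delta\big(\frac{m\sqrt K}{T\log^3m}\big)$ bits. Consequently, every
$r$-pass algorithm needs space
\[
s=\Omega_\delta\Big(\frac{m\sqrt K}{r\,T\log^3m}\Big).
\]
\end{theorem}

\begin{proof}
We may assume that $m$ is large. The \emph{$J$-blow-up} of a graph replaces each
vertex by $J$ copies and each edge by a complete bipartite graph. It multiplies
the numbers of edges and of triangles by $J^2$ and $J^3$. It multiplies the
numbers of triangles on an edge and on a vertex by $J$ and $J^2$.

First suppose $\kappa\le\log^3m$. Here the usual reduction from (F1) suffices.
Give each of $\lfloor m/(3J^2\lceil T/J^3\rceil)\rfloor$ elements its own
$\lceil T/J^3\rceil$ disjoint triangles. One party contributes one edge of each of
these triangles if it holds the element, and the other party likewise contributes
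the remaining two. The bound (F1) holds even when the sets share at most one
element. After a $J$-blow-up we obtain the lower bound $\Omega(mJ/T)$, which is
enough.

Now suppose $\kappa>\log^3m$. Use the sparse setting with $\eta=\delta/12$, and
the largest $n$ for which $K_0=6n^{(1-3\eta)/2}\le\kappa$. Then
$n=\Omega(\kappa^2)$ and $n=O(\kappa^{2+2\delta/3})$. It follows that
\[
T_0=\Theta(n\kappa)=o(\kappa^{3+\delta}),\qquad 1/\gamma=o(\kappa^\delta),\qquad
\gamma p^{-1/2}=\sqrt{n^2p^3}=\Theta(\sqrt\kappa).
\]
Put $R=\lceil T/(J^3T_0)\rceil$ and $N=\lfloor m/(RJ^2m_0)\rfloor$. By the
hypotheses and~\eqref{eq:params}, $R=\Theta(T/(J^3T_0))$ and
$N=\Theta(\gamma mJ/T)$, with $N\ge1$.

Given $N$ instances $x^1,\dots,x^N$, the players form the disjoint union of $R$
copies of each lift, and take its $J$-blow-up. This needs no communication. When
every instance is drawn from $\nu_0$ or $\nu_1$, the graph meets the promises on
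$m$, $J$ and $K$. It is triangle-free if all instances come from $\nu_0$, and has
at least $T$ triangles if one comes from $\nu_1$.

Consider a correct protocol with $C$ bits, transcript $M$ and public coins
$\omega$. We may assume $C\le m^2$. Since $n=\Omega(\log^6m)$, this gives
$\log C\le c/\log n$. Draw all instances independently from $\nu_0$. For each $j$,
choose a uniformly random player $i_j$, and let $Y_j=(i_j,x^j_{-i_j})$. The
instances are independent given $Y=(Y_1,\dots,Y_N)$, so
\begin{equation}\label{eq:sum}
C\ge\sum_{j=1}^N\mathrm I(M;x^j\mid Y,\omega)
=\frac13\sum_{j=1}^N\sum_{i=1}^3\mathrm I(M;x^j_i\mid x^j_{-i},Y_{-j},\omega).
\end{equation}

Each value of $(j,Y_{-j},\omega)$ defines a private-coin protocol $\Pi$ for a
single instance. The players place that instance in position $j$. For each
$j'\ne j$, player $i_{j'}$ privately samples his part of $x^{j'}$ given $Y_{j'}$.
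Take $j$ uniform. By~\eqref{eq:sum}, the average of $\mathrm{IC}(\Pi)$ is at most
$3C/N$. By correctness, the average distance between the transcripts under $\nu_0$
and $\nu_1$ is at least $1/3$. By Markov's inequality, some $\Pi$ has
$\mathrm{IC}(\Pi)\le30C/N$ and distance at least $1/3-1/10$.
Lemma~\ref{lem:info} now forces $30C/N>c/\log n$. Therefore
\[
C=\Omega\Big(\frac{Np^{-1/2}}{\log^3n}\Big)
=\Omega\Big(\frac{mJ}{T}\cdot\frac{\gamma p^{-1/2}}{\log^3m}\Big)
=\Omega\Big(\frac{m\sqrt K}{T\log^3m}\Big).\qedhere
\]
\end{proof}

Since $J\le\sqrt K$ here, the bound matches the one-pass algorithm of~\cite{JK}.
Finally, we drop the promise on vertices and keep only the promise on edges.

\begin{corollary}\label{cor:J}
Fix $0<\delta<1/6$, and suppose $1\le T/J^3\le(m/J^2)^{1-\delta}$. Then every
$r$-pass algorithm for $\dist(T,J,\infty)$ needs space
\[
\tilde\Omega\Big(\frac{mJ}{rT}\Big(\frac T{J^3}\Big)^{1/6-\delta}\Big).
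\]
For $J=1$ this is $\tilde\Omega(m/(rT^{5/6+\delta}))$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\kappa=(T/J^3)^{1/(3+\delta)}$. Its second
hypothesis holds because $\kappa^\delta T/J^3\le(T/J^3)^{1+\delta}\le m/J^2$.
\end{proof}

The limit $K\approx T^{1/3}$ in our construction is the density at which a random
graph has about one triangle on each edge. Denser graphs with edge-disjoint
triangles exist, but they are of Ruzsa--Szemer\'edi type. Whether they can raise
Corollary~\ref{cor:J} to meet Theorem~\ref{thm:ub} remains open.

\end{document}
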